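# Learning Partitions from Non-Adaptive Subset Queries Using Sparse Graph Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of $n$ elements is divided into at most $k$ unknown clusters. A *subset query* returns the number of clusters that meet a chosen set. Adaptive algorithms learn the partition with $O(n)$ queries. Black, Lee, Mazumdar and Saha gave a non-adaptive algorithm with $O(n\log k\,(\log k+\log\log n)^2)$ queries and asked whether $O(n)$ suffice. The question was open even for $k=3$.

We show that the answer is no, and we determine the complexity. For every $3\le k\le n$, the randomized non-adaptive query complexity is $\Theta(n\log\log(k\log n))$. This is $\Theta(n\log\log\log n)$ for three clusters and $\Theta(n\log\log n)$ for unrestricted partitions. Our algorithm, *Staggered-Coloring*, runs in polynomial time. It adapts the sparse graph code method that Yin, Pedarsani, Chen and Ramchandran developed for mixtures of sparse regressions: it colors a small seed and extends the coloring by singleton detection and peeling. The lower bounds hold for all non-adaptive algorithms, whatever their query sizes and running time.

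## I. Introduction

Many clustering tasks rely on an oracle, such as a human annotator, that answers questions about the true clusters [1], [2]. The simplest question asks whether two elements belong together. If all such questions must be fixed in advance, $\Omega(n^2)$ of them are needed already for three clusters [3]. It is therefore natural to consider questions about larger sets.

Let $\mathcal C$ be an unknown partition of $[n]=\{1,\dots,n\}$ into at most $k$ clusters. The answer to a *subset query* $S\subseteq[n]$ is
$$r(S)=\big|\{C\in\mathcal C: C\cap S\neq\emptyset\}\big|. \tag{1}$$
A *non-adaptive* algorithm knows $n$ and $k$ and chooses all its queries, possibly at random, before it sees any answer. For every $\mathcal C$, it must output $\mathcal C$ exactly with probability at least $2/3$.

A counting argument shows that $\Omega(n)$ queries are necessary, and Chakrabarty and Liao [4] attain this bound adaptively. Black, Lee, Mazumdar and Saha [3] gave the first non-adaptive algorithms and asked whether a linear number of queries is possible. We settle their question with matching upper and lower bounds for all $k\ge3$. Table I compares our bounds with the best earlier ones that we know.

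**Table I. Non-adaptive query complexity**

| Clusters | Earlier lower bound | Earlier upper bound [3] | This paper |
|---|---|---|---|
| constant $k\ge3$ | $\Omega(n)$ | $O(n\log\log n)$ | $\Theta(n\log\log\log n)$ |
| general $k\ge 3$ | $\Omega(n)$ | $O(n\log k(\log k+\log\log n)^2)$ | $\Theta(n\log\log(k\log n))$ |
| $k=n$ | $\Omega(n)$ | $n\,\mathrm{polylog}(n)$ | $\Theta(n\log\log n)$ |

### A. Algorithm Overview

The Mixed-Coloring algorithm of [5] treats unknown coefficients as balls of unknown color. A sparse graph places the balls in bins, and a bin holding a single undecoded ball reveals it. Once some balls are colored, they are subtracted from their other bins, which creates new singletons.

We use this mechanism with clusters as colors. A small random seed is colored by a wasteful method. The clusters that meet the seed are then divided into $O(\log\log(k\log n))$ classes, roughly according to size. Each class is decoded in two steps.

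The first step colors almost all elements of the class. Cluster sizes within a class differ by polynomial factors, so one design has to work at many densities. We let elements enter the design at staggered times and peel each one off as soon as it is colored. The load on the bins then stays bounded at every density.

The second step treats the remaining elements as erasures in a sparse graph code. Because (1) is not linear, an element can be masked by another member of its cluster in the same bin. A single family of auxiliary queries, shared by all classes, finds such a member whenever one exists.

### B. Motivation

Non-adaptive queries can be asked in parallel, which matters when answers are slow, as in crowdsourced entity resolution. The function (1) is also the rank function of a partition matroid [4], so the problem is a basic case of learning a matroid from its rank oracle. Our results give the cost of giving up adaptivity in this case, up to a constant factor.

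### C. Organization

Section II states the results and Section III discusses earlier work. Section IV describes the algorithm, Section V explains the lower bounds, and Section VI concludes. All proofs are in the appendices.

## II. Main Results

Logarithms are binary unless written $\ln$. We assume that $n$ is sufficiently large, and all implied constants are absolute. We write
$$L=\lceil\log n\rceil,\qquad \Lambda=\log\log(kL).$$

### A. Guarantees for the Algorithm

**Theorem 1.** *For every $3\le k\le n$, the Staggered-Coloring algorithm makes $O(n\Lambda)$ non-adaptive subset queries and runs in time polynomial in $n$. It recovers any given partition with at most $k$ clusters exactly, with probability $1-2^{-\Omega(\sqrt\Lambda)}=1-o(1)$.*

If no bound on the number of clusters is known, we take $k=n$. A majority vote over $O(\log(1/\delta))$ independent runs reduces the failure probability to $\delta$.

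### B. Lower Bounds

**Theorem 2.** *Let $4\le k\le n$. A non-adaptive algorithm that succeeds with probability at least $2/3$ on every partition with at most $k$ clusters makes at least $\frac n{12}\lfloor\log\log\min\{k,\sqrt n\}\rfloor$ queries.*

**Theorem 3.** *There is a constant $c>0$ such that every non-adaptive algorithm with at most $c\,n\log\log\log n$ queries succeeds with probability $o(1)$ on some partition with at most three clusters.*

Since $\Lambda=\Theta(\max\{\log\log k,\log\log\log n\})$, the three theorems combine as follows.

**Corollary 1.** *For every $3\le k\le n$, the randomized non-adaptive query complexity is $\Theta(n\log\log(k\log n))$.*

The condition $k\ge3$ is necessary. For $k=2$, the $n-1$ queries $\{1,x\}$ determine the partition.

## III. Related Work

### A. Clustering with Queries

Pairwise queries are studied in [1], [2], and subset queries in [3], [4]. The closest work is [3], which connects the problem to group testing and compares elements with random reference sets at many densities. Our signatures are a version of that comparison. Black, Mazumdar and Saha [6] study restrictions on rounds and on query size. Their bounds for subset queries are tight up to polylogarithmic factors.

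### B. Coding-theoretic Methods

Peeling decoders come from erasure coding [7] and also underlie invertible Bloom lookup tables [8]. From [5] we take the plan of growing a partial coloring through indexed singletons. There the initial coloring comes from giant components, whereas we can afford to learn it directly. Our staggered start times resemble spatial coupling [9], which was applied to pooled data in [10]. Lemma 2 is a variant of Lindström's coin weighing construction [11]; see also [12].

### C. Lower Bounds in Group Testing

The proof of Theorem 2 uses the principle that a query is informative at only a few scales. This principle is familiar from group testing with an unknown number of defectives; see, for example, [13]. The proof of Theorem 3 follows the disguised-item method [14]–[16], including its use of a correlation inequality. The additional difficulty here is that an element can be disguised by the presence of two colors or by the absence of both, and these requirements conflict. Lemma 6 resolves the conflict.

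## IV. Staggered-Coloring Algorithm

The algorithm begins by renaming the elements with a uniformly random permutation. The *leader* of a cluster is its smallest element. An element is *colored* once the leader of its cluster is known. Distinct elements of one cluster are *mates*.

A *window* is an interval $(s,t]$ with $0\le s<t\le n$. A cluster and its elements are *live* for the window if the leader lies in $(s,t]$.

### A. Primitives

We use four primitives: **filtering**, **signatures**, **indexing** and **peeling**. In Lemmas 1–5, the renamed partition is regarded as fixed.

**Filtering:** Fix a window $(s,t]$. For $X\subseteq[n]$ and $R\subseteq[t]$, four subset queries give
$$N(X,R)=r(X\cup[s])-r([s])-r(X\cup[s]\cup R)+r([s]\cup R). \tag{2}$$
This counts the clusters that meet $X$, miss $[s]$ and meet $R$. Thus $N(X,R)$ is the number of live clusters that meet both $X$ and $R$.

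In particular, $N(\{x\},[t])$ tells us whether $x$ is live. Whenever we process a set $Y$ for a window, we ask this question for every $x\in Y$.

**Signatures:** Given *test sets* $R_1,\dots,R_m\subseteq[t]$, the *signature* of a cluster, and of each of its elements, is the binary vector that records which test sets the cluster meets.

**Lemma 1.** *For $t\ge2$ there is a random family of $O(\log^2t)$ test sets, chosen independently of the partition, that gives distinct signatures to all clusters meeting $[t]$ with probability at least $1-1/t$.*

The signature of a live element $x$ can be read from the values $N(\{x\},R_i)$. This costs $O(\log^2t)$ queries per element, so we use it directly only twice.

**Indexing:** The ratio test of [5] locates a singleton by using complex coefficients. Our queries have coefficients $0$ and $1$, but they can simulate large weights at constant amortized cost.

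**Lemma 2.** *Let a set $X$ be divided into $B\ge2$ bins, and give each $x\in X$ an integer weight $a(x)\in[0,B^{1/4}/2]$. One can construct at most $15B$ sets $X_T\subseteq X$ such that, for every $v:X\to\mathbb R$, the sums $\sum_{x\in X_T}v(x)$ determine $\sum_{x\in E}a(x)v(x)$ for every bin $E$. Construction and decoding take polynomial time.*

**Peeling:** A *table* assigns each ball to one of $B$ bins. We require that any $j$ given balls all fall into any $b$ given bins with probability at most $(b/B)^j$. This holds for independent uniform assignments. It also holds when a random ordering is cut into $B$ equal intervals. Peeling repeatedly removes a ball that is alone in its bin in some table.

**Lemma 3.** *With four independent tables and a fixed set of at most $B/10$ balls, peeling removes every ball with probability $1-O(B^{-2})$.*

### B. Design of Query Sets

**Staggered design:** Fix a set $Y$ and a window $(s,t]$, and put $z=\lfloor s^{1/20}\rfloor$. We assume that $z$ is sufficiently large, $t\le sz$ and $|Y|\ge z^7$.

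Cut a random ordering of $Y$ into *blocks* of $z^7$ elements, the last one possibly shorter. Number the elements of each block starting from zero. For each block $X$, make the following independent choices.

1. Give each $x\in X$ a uniform start time $\tau(x)\in[P]$, where $P=z^4$.
2. For each round $j\in[2P]$, form $R_j$ by including each element of $[t]$ with probability $z^{-3}$.
3. For each round $j$, assign the elements of $X_j=\{x\in X:\tau(x)\le j\}$ uniformly to bins in four tables with $B=600z^3$ bins each.

For every table we apply Lemma 2 with eleven weight functions. One is constantly $1$. The other ten are the digits of an element's number in base $\lceil z^{3/4}\rceil$. For every resulting set $X_T$ we ask for $N(X_T,R_j)$. We also ask for $N(X,[t])$.

A block uses $O(PB)=O(z^7)$ queries, so the design uses $O(|Y|)$.

**Frame:** Let $G\le|Y|$ be a power of two. Pad $Y$ to a multiple of $G$ with dummy elements, which are omitted from queries. A *frame of width $G$* consists of four independent random orderings of the padded set, together with the following queries.

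In each ordering, consider every dyadic interval of length between $2$ and $G$, and both ways of naming its halves $I$ and $I'$. We ask for $r(I\cup F)$ for every prefix $F$ of $I'$, including the empty prefix. This takes $O(|Y|\log G)$ queries, none of which depends on a window.

**Erasure design:** Fix a window $(s,t]$ and test sets from Lemma 1. Let $g$ be the least power of two with $g\ge\log^2t$. Take a frame on $Y$ of width at least $g$, and use its dyadic intervals of length $g$ as bins. We ask for $N(E,R)$ for every bin $E$ and test set $R$. This takes $O(|Y|)$ queries in addition to the frame.

### C. Decoding Algorithm

**Coloring Most Elements:** Suppose that the partition of $[t]$ is known. We treat each block $X$ separately.

First we compare $N(X,[t])$ with the number of live elements of $X$. If they differ, $X$ contains live mates and we abandon it. Otherwise, let $v_j(x)=1$ if $x$ is live and its cluster meets $R_j$, and let $v_j(x)=0$ if not. Then
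$$N(X',R_j)=\sum_{x\in X'}v_j(x)\qquad\text{for all }X'\subseteq X. \tag{3}$$

We process the rounds in order. In round $j$, Lemma 2 gives the weighted sums of $v_j$ in every bin. For elements already colored, $v_j$ is known and we subtract it. The *balls* of the round are the uncolored $x\in X_j$ with $v_j(x)=1$. A bin with count one is a singleton, and its ten digit sums identify its ball. We peel until all counts are zero, and abandon the block if peeling stalls.

When $x$ has been a ball in 30 rounds, we list the live clusters that meet all 30 corresponding sets $R_j$. If there is exactly one, we color $x$ with it. Otherwise we abandon the block.

**Lemma 4.** *Suppose that every live cluster has at most $z^2$ elements in $[t]$ and at most $z^{-16}|Y|$ elements in $Y$. Given the partition of $[t]$, this decoder never assigns a wrong color. With probability $1-O(1/z)$, it colors all but at most $|Y|/z$ live elements of $Y$.*

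**Recovering the Erasures:** Suppose that the signatures of the live elements of $Y$ are known outside a small set $Z$. Take a bin $E$ of the erasure design that contains exactly one live element $x$ of unknown signature.

Consecutive frame answers inside $E$ reveal whether the element $y$ following a prefix $F$ has a mate in $I\cup F$. We look for a live $y$ of known signature that has such a mate, although no element of known signature in $I\cup F$ shares its signature. If we find one, we give $x$ the signature of $y$. Otherwise we obtain the signature of $x$ by subtracting the known live clusters of $E$ from the counts $N(E,R)$. We then continue peeling.

**Lemma 5.** *Suppose that the live clusters have distinct signatures, that $|Z|\le|Y|/(10g)$, and that $Z$ is independent of the frame. Then this decoder recovers the signatures of all live elements of $Y$ with probability $1-O(g^2/|Y|^2)$.*

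### D. Choice of Design Parameters

Set
$$u=\min\{kL^5,\lfloor n/L^2\rfloor\},\qquad s_0=\lceil2^{\sqrt\Lambda}\rceil,\qquad s_{i+1}=\min\{s_i\lfloor s_i^{1/20}\rfloor,\,u\},$$
and stop the sequence when it reaches $u$. All queries in the following algorithm depend only on $n$, $k$ and the random choices. Only the decoding is sequential.

**Algorithm 1 (Staggered-Coloring).**

1. For the window $(0,u]$, read the signature of each $x\in[u]$ directly. This gives the partition of the seed $[u]$.
2. For the window $(0,s_0]$, ask the signature queries for every $x\in[n]$, and color the live elements.
3. For each window $(s_i,s_{i+1}]$, use the staggered design and then the erasure design with $Y=[n]$. All these windows share one frame, whose width is the least power of two that is at least $\log^2u$.
4. If $u=kL^5$, take test sets for the window $(u,n]$ and $2L$ independent uniform tables on $[n]$ with $\lceil n/L^3\rceil$ bins each. Ask for $N(E,R)$ for all bins $E$ and test sets $R$. Read the signature of each live element from a bin in which it is the only live element, and group equal signatures.
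5. If $u<kL^5$, divide $(u,n]$ into intervals with lengths between $n/L^6$ and $2n/L^6$. Give each its own frame, whose width is the least power of two that is at least $L^2$. Process the intervals $Y=(b,b']$ from left to right.
   - (a) If $b>u$, use the staggered and erasure designs on $Y$ for the window $(u,b]$.
   - (b) For the window $(b,b']$, use $r([b'])-r([b']\setminus\{y\})$ to find the live $y\in Y$ that have no mate in $[b']$. The signature of such a $y$ just records which test sets contain it. Recover the other live signatures with the erasure design, and group equal signatures.

## V. Lower Bounds for Non-Adaptive Recovery

The two terms in the complexity have different causes.

### A. Many Clusters

A random coloring with $K$ colors has entropy $n\log K$. To learn it from $O(n)$ queries, many answers must carry $\Omega(\log K)$ bits. This happens only when the size of the query is polynomially related to $K$. There are about $\log\log k$ values of $K$ that need different query sizes, and a non-adaptive algorithm must provide for all of them.

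### B. Three Clusters

Let most elements be grey, and let a fraction $1/K$ be red and a fraction $1/K$ be blue. Changing $x$ from red to blue does not affect a query whose other elements include both of these colors, or neither.

The next lemma says that all but a few of the small queries through a typical element can be given both colors at once.

**Lemma 6.** *Let $\mathcal A$ be a finite family of finite sets, with repetitions allowed, such that $\sum_{A\in\mathcal A}1/(|A|+1)\le\omega$. For every $q_0\ge1$ there is a $q\in[q_0,\,2^{16\omega+1}q_0]$ with the following properties, where a member of $\mathcal A$ is called small if it has at most $q$ elements.*

1. *There are at most $q/4$ small members.*
2. *There is a set $\Pi$ such that the small members $A\not\subseteq\Pi$ can be assigned pairwise disjoint pairs of elements, each pair contained in its own $A\setminus\Pi$.*
3. *The union $T$ of $\Pi$ and these pairs has at most $q/2$ elements.*

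We will make $\Pi$ grey and each pair red and blue. The few queries that remain can detect the change only through elements shared by very many queries, and each does so for only a constant number of scales $K$ in expectation. There are $\Theta(\log\log n)$ scales to cover. This forces $2^{O(\omega)}\ge(\log\log n)^{\Omega(1)}$, where $\omega$ is proportional to the number of queries per element.

## VI. Conclusions

We showed that learning a partition with at most $k\ge3$ clusters takes $\Theta(n\log\log(k\log n))$ non-adaptive subset queries, and that a polynomial-time peeling decoder attains this bound. The result is asymptotic. The constants are large, and the algorithm uses large query sets. Tight bounds under a limit on query size, or with noisy answers, are natural next questions.

## Appendix A. Proof of Theorem 1

### A. Proof Outline

We first verify the primitives and the two decoders. We then show that the random renaming supplies the hypotheses of the decoders. Finally, we add up the queries and failure probabilities.

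### B. Primitives

*Proof of Lemma 1.* For each $i=1,\dots,\lceil\log t\rceil+1$, take $\lceil30\ln t\rceil$ independent sets, each containing every element of $[t]$ independently with probability $2^{-i}$.

Consider two clusters with $\mu\ge\mu'\ge1$ elements in $[t]$. One of the densities $p$ lies in $(1/(4\mu),1/(2\mu)]$. A set of this density meets the first cluster and misses the second with probability at least $(1-e^{-1/4})/2>1/10$. The two signatures therefore agree with probability at most $t^{-3}$. There are fewer than $t^2$ pairs of clusters. ∎

*Proof of Lemma 2.* Let $w$ be least with $\binom{4w}{w}\ge B$. Then $2^{w-1}\ge B^{1/4}/2$. Label the bins with distinct $w$-element subsets of $[4w]$, and let $A(x)$ be the label of the bin containing $x$.

The set $A(x)$ has $2^{w-1}$ subsets of even size. Choose a family $\mathcal F_x$ of exactly $a(x)$ of them. For each $T\subseteq[4w]$ with $|T|\le w$, put
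$$X_T=\{x:T\cap A(x)\in\mathcal F_x\}.$$
For every label $A$,
$$\sum_{T\subseteq A}(-1)^{|T|}\mathbf 1[x\in X_T]=\begin{cases}a(x),&A=A(x),\\0,&A\ne A(x).\end{cases}$$
In the second case, toggling a fixed element of $A\setminus A(x)$ reverses the sign and preserves the indicator. Multiplying by $v(x)$ and summing over $x$ gives the weighted sum of the bin labeled $A$.

It remains to count the sets $T$. For $i\le w$ we have $\binom{4w}{i-1}\le\frac13\binom{4w}{i}$, so there are at most $\frac32\binom{4w}{w}$ of them. Moreover, $\binom{4w}{w}\le4(4/3)^3\binom{4w-4}{w-1}<10B$. ∎

*Proof of Lemma 3.* If peeling stalls, some $j\ge2$ balls occupy at most $b=\lfloor j/2\rfloor$ bins in each table. For given balls and one table, this has probability at most
$$\binom Bb(b/B)^j\le e^b(b/B)^{j-b}\le\big(ej/(2B)\big)^{j/2}.$$
The failure probability is therefore at most
$$\sum_{2\le j\le B/10}\Big(\frac{eB}{10j}\Big)^j\Big(\frac{ej}{2B}\Big)^{2j}\le\sum_{2\le j\le B/10}\Big(\frac jB\Big)^j\le\frac1{B^2}\sum_{j\ge2}j^2\,10^{2-j}=O(B^{-2}).\qquad∎$$

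### C. The Staggered Decoder

*Proof of Lemma 4.* In a block that passes the first check, (3) holds. By induction on the rounds, every singleton is read correctly, and the true cluster of $x$ appears in its list. So no wrong color is assigned.

Fix a block $X$. We show that all its live elements are colored with probability $1-O(z^{-2})$.

The block contains live mates with probability at most $|X|^2z^{-16}\le z^{-2}$. Condition on a block without live mates.

A live cluster has between $1$ and $z^2$ elements in $[t]$. It therefore meets each $R_j$ with a fixed probability in $[z^{-3},z^{-1}]$. These events are independent across rounds and across clusters. For live $x$, define its *ball times* as the first 30 rounds $j\ge\tau(x)$ in which its cluster meets $R_j$. This definition does not refer to the decoder. We bound four bad events.

1. *Some live element has fewer than 30 ball times.* Every element takes part in the last $P$ rounds, in which it expects at least $z$ hits. By the Chernoff bound, this event has probability at most $z^7e^{-\Omega(z)}$.

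2. *Some round is a ball time of more than $B/10$ elements.* Fix $x$. Consider independent trials with the hit probability of its cluster, and let $p_i$ be the probability that trial $i$ is one of the first 30 successes. Then $\sum_ip_i\le30$, and
$$\mathbb P\{j\text{ is a ball time of }x\}=\frac1P\sum_{\tau\le\min\{j,P\}}p_{j-\tau+1}\le\frac{30}P.$$
For fixed $j$, these events are independent over the live $x\in X$, and their expected number is at most $30z^3$. Since $B/10=60z^3$, the bad event has probability at most $2Pe^{-10z^3}$.

3. *In some round, at most $B/10$ elements have a ball time, but peeling them stalls.* The tables are independent of the ball times, given the start times. By Lemma 3, this has probability $O(PB^{-2})=O(z^{-2})$.

4. *For some $x$, another live cluster meets $R_j$ at all 30 ball times of $x$.* The hits of the other cluster are independent of these times. There are at most $t\le2z^{21}$ live clusters, so this has probability at most $z^7\cdot2z^{21}\cdot z^{-30}=2z^{-2}$.

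Suppose that none of these events occurs. By induction, the decoder's balls in round $j$ are exactly the elements with ball time $j$, and each live element is colored at its thirtieth ball time.

The expected number of uncolored live elements of $Y$ is thus $O(z^{-2}|Y|)$. Markov's inequality completes the proof. ∎

### D. The Erasure Decoder

*Proof of Lemma 5.* Let $x$ be the only live element of unknown signature in a bin $E$.

Suppose that the decoder finds an element $y$. Then $y$ has a mate in $E$ that is live and has unknown signature. This mate is $x$, so the assigned signature is correct.

Conversely, suppose that $x$ has a mate in $E$. Take the smallest dyadic interval that contains $x$ and one of its mates. Let $I$ be the half containing $x$, and let $I'$ be the other half. By minimality, $I$ contains no mate of $x$. Let $y$ be the first mate of $x$ in $I'$, and let $F$ be the prefix before it. Then $x$ is the only mate of $y$ in $I\cup F$, so $y$ passes the decoder's test.

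Hence, if no $y$ is found, $x$ has no mate in $E$. The other live clusters meeting $E$ correspond to the distinct known signatures in $E$. Subtracting each of them once from the counts $N(E,R)$ leaves the signature of $x$.

The decoder therefore performs peeling on $Z$, in four independent tables with at least $|Y|/g$ bins each. Lemma 3 applies. ∎

### E. Effect of the Random Renaming

**Lemma 7.** *Let $2\le s<t\le n$. With probability at least $1-1/s$, every cluster that misses $[s]$ has at most $2(t/s)\ln s$ elements in $[t]$.*

*Proof.* Condition on the set of elements placed in $[t]$. At most $s$ clusters have more than $2(t/s)\ln s$ elements there. A cluster with $\mu$ such elements misses $[s]$ with probability at most $(1-\mu/t)^s$, which is at most $s^{-2}$ for these clusters. ∎

**Lemma 8.** *Let $Y=(b,b']$ and $\theta=|Y|/b'\le1/2$. Let $Z$ consist of the elements of $Y$ that have a mate in $Y$ and none in $[b]$. For every $a>0$,*
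$$\mathbb P\{|Z|>\theta|Y|+a\}\le2\theta|Y|/a^2.$$

*Proof.* Condition on the set of elements placed in $[b']$. A cluster with $\mu\ge2$ elements there contributes $\mu$ to $|Z|$ if all of them lie in $Y$, and nothing otherwise. This event has probability at most $\theta^\mu$. For distinct clusters these events are negatively correlated, because $Y$ is sampled without replacement.

Thus $\mathbb E|Z|\le\theta^2b'=\theta|Y|$. Since $\mu\theta^\mu\le2\theta^2$ for $\mu\ge2$, the variance is at most $\sum\mu^2\theta^\mu\le2\theta|Y|$. Apply Chebyshev's inequality. ∎

### F. Query Count and Failure Probability

We analyze each step as if it were given the correct outputs of the earlier steps, and then take a union bound. Under this convention, every erased set depends only on the renaming and on a staggered design. It is therefore independent of the frames, even when a frame is reused. Note that $s_0\to\infty$ as $n\to\infty$, uniformly in $k$.

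*Steps 1 and 2.* These use $O(u\log^2u)=O(n)$ and $O(n\log^2s_0)=O(n\Lambda)$ queries. By Lemma 1, they fail with probability at most $1/u+1/s_0$.

*Step 3.* Until the last window, $\log s_i$ grows by a factor of at least $22/21$ at each step. So there are $O(\log\log u)=O(\Lambda)$ windows. Each costs $O(n)$ queries, and the shared frame costs $O(n\Lambda)$.

Consider one window $(s,t]$. Apply Lemma 7 to $[t]$ and to $[n]$. Except with probability $2/s$, every live cluster has at most $2z\ln s\le z^2$ elements in $[t]$, and at most $2n(\ln s)/s\le nz^{-16}$ elements overall. Lemma 4 then leaves at most $n/z$ erasures.

Since $g=O(\log^2z)$, we have $n/z\le n/(10g)$. The signatures of colored elements are known from the seed, so Lemmas 1 and 5 give the remaining signatures. Comparing them with the seed colors every live element.

The window fails with probability $O(s^{-1/20}+L^4/n^2)$. The sum over all windows is $O(s_0^{-1/20})$. After this step, all clusters that meet $[u]$ are known.

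*Step 4.* This uses $O(L\cdot nL^{-3}\cdot L^2)=O(n)$ queries. The expected number of live elements is at most
$$\sum_{C\in\mathcal C}|C|e^{-u|C|/n}\le kn/u=n/L^5.$$
With probability at least $1-1/L$, there are at most $n/L^4$ of them. In that case, a live element shares its bin with another live element with probability at most $1/L$ in each table. Except with probability $n\cdot L^{-2L}\le1/n$, every live element is isolated in some table. There $N(E,R)$ gives its signature, and Lemma 1 finishes the step.

*Step 5.* Here $k\ge n/(2L^7)$, so $\Lambda=\Theta(\log L)$. An interval $Y$ costs $O(|Y|\log L)$ queries including its frame, for a total of $O(n\Lambda)$. We show by induction that the partition of $[b]$ is known when $Y=(b,b']$ is reached.

By Lemma 7, except with probability $1/u$, all clusters that miss $[u]$ have $O(L^3)$ elements. In part (a) we have $z=n^{1/20-o(1)}$ and $b\le uz$. The hypotheses of Lemma 4 hold because $L^3=o(z^2)$ and $L^3=o(z^{-16}|Y|)$. Lemma 5 applies because $g\le2L^2=o(z)$. Thus part (a) fails with probability $n^{-\Omega(1)}$.

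In part (b), the erased set is the set $Z$ of Lemma 8, with $\theta\le3/L^4$. Take $a=|Y|/(40L^2)$. Except with probability $O(1/|Y|)$,
$$|Z|\le|Y|/(20L^2)\le|Y|/(10g).$$
By Lemmas 1 and 5, part (b) also fails with probability $n^{-\Omega(1)}$.

Every element of $Y$ has its leader in $[u]$, in $(u,b]$ or in $(b,b']$. Hence the partition of $[b']$ is now known. There are at most $L^6$ intervals, so Step 5 fails with probability $n^{-\Omega(1)}$.

Altogether the algorithm makes $O(n\Lambda)$ queries and fails with probability
$$O(s_0^{-1/20}+1/L)+n^{-\Omega(1)}=2^{-\Omega(\sqrt\Lambda)}.$$
Its operations are alternating sums with polynomially many terms, comparisons of signatures, set intersections and peeling. All of these take polynomial time. This proves Theorem 1. ∎

## Appendix B. Proof of Theorem 2

Let $J=\lfloor\log\log\min\{k,\sqrt n\}\rfloor$. For $j\in[J]$, put $K=2^{2^j}$ and color the elements independently and uniformly with $K$ colors. The color classes form a partition with at most $k$ clusters. Let $H_j(Q)$ be the entropy of $r(Q)$ under this distribution.

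Consider a query of size $d\ge1$. We always have $H_j(Q)\le\log d$. If $d>K^2$, the answer equals $K$ except with probability at most $Ke^{-K}$, so $H_j(Q)\le1+Ke^{-K}\log K\le2$. Therefore
$$\sum_{j=1}^J\frac{H_j(Q)}{2^j}\le\sum_{j\ge1:\ 2^{j+1}\ge\log d}\frac{\log d}{2^j}+\sum_{j\ge1}\frac2{2^j}\le6. \tag{4}$$

At most $K^K$ colorings induce any one partition. By Fano's inequality, the entropy of the coloring given the algorithm's coins and answers is at most $1+K\log K+\frac13n\log K$. The coloring has entropy $n\log K$ and is independent of the coins. Since $K\le\sqrt n$, subadditivity of entropy gives
$$\mathbb E\sum_QH_j(Q)\ge\tfrac23n\log K-K\log K-1\ge\tfrac12n\,2^j,$$
where the expectation is over the algorithm's queries.

The distribution of the queries does not depend on $j$. Divide by $2^j$, sum over $j$ and use (4). The expected number of queries is at least $nJ/12$. ∎

## Appendix C. Proof of Lemma 6

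Let $\nu(q)$ be the number of members with at most $q$ elements. Then
$$\sum_{i\ge0}\frac{\nu(2^i)}{2^i}\le\sum_{A\in\mathcal A}\frac2{\max\{|A|,1\}}\le4\omega.$$
So at most $16\omega$ powers of two $q$ satisfy $\nu(q)>q/4$. One of the first $\lfloor16\omega\rfloor+1$ powers of two that are at least $q_0$ therefore has property 1.

Let $e(\Pi)$ count the small members contained in $\Pi$. Choose $\Pi\subseteq\bigcup\mathcal A$ to maximize $2e(\Pi)-|\Pi|$. Comparison with the empty set gives $|\Pi|\le2e(\Pi)$.

Any $h$ small members not contained in $\Pi$ together have at least $2h$ elements outside $\Pi$. Otherwise, adding these elements to $\Pi$ would increase the objective. Hall's theorem, applied to two copies of each such $A\setminus\Pi$, gives the pairs in property 2.

Finally, $|T|\le2e(\Pi)+2(\nu(q)-e(\Pi))\le q/2$. ∎

## Appendix D. Proof of Theorem 3

### A. The Distribution

Put $J=\lfloor\frac12\log L\rfloor$ and $D=\frac1{200}\log J$, so that $D=\Theta(\log\log\log n)$. Choose $K$ uniformly from $\{2^2,\dots,2^J\}$; then $K\le\sqrt L$. Color each element independently, red with probability $1/K$, blue with probability $1/K$, and grey otherwise.

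By averaging over the coins, it suffices to show that every deterministic non-adaptive algorithm with at most $Dn$ queries succeeds with probability $o(1)$, uniformly over such algorithms.

Call a query *short* if it has at most $L^2$ elements. Any other query expects at least $L^{3/2}$ elements of each of the two rare colors. By the Chernoff bound and a union bound, with probability $1-o(1)$ every query that is not short contains at least two red and two blue elements.

### B. Typical Elements

An element is *heavy* if it lies in more than $L^3$ short queries, and *light* otherwise. There are at most $Dn/L=o(n)$ heavy elements.

For a light element $x$, let $\mathcal A_x$ have one member for each short query $Q\ni x$, namely the set of light elements of $Q\setminus\{x\}$. Put
$$\omega(x)=\sum_{A\in\mathcal A_x}\frac1{|A|+1}.$$
Each query contributes at most $1$ to $\sum_x\omega(x)$. Hence at least $n/3$ light elements have $\omega(x)\le2D$. We call them *typical*.

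For typical $x$, apply Lemma 6 with $\omega=2D$ and $q_0=J^{1/4}$. We obtain $q$, $\Pi$, the pairs and their union $T$, where
$$J^{1/4}\le q\le2J^{0.41}\le\sqrt J.$$
These objects depend only on the queries.

Call a short query through $x$ *exposed* if its member of $\mathcal A_x$ is small and contained in $\Pi$. There are at most $\sqrt J$ exposed queries. Call $x$ *good* if the heavy elements of each exposed query include either both red and blue, or neither.

Given $K$, a set of $h$ elements contains exactly one of these two colors with probability at most $2\min\{h/K,e^{-h/K}\}$. The sum of this bound over all powers of two $K$ is $O(1)$, uniformly in $h$. Averaging over $K$, a typical element fails to be good with probability $O(\sqrt J/J)$. By Markov's inequality, with probability $1-o(1)$ there are at least $n/4$ good elements.

### C. Disguised Elements

Condition on $K$ and on the colors of the heavy elements, and suppose that there are at least $n/4$ good elements. For good $x$, let $\mathcal E_x$ be the event that:

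1. $x$ is red, all of $\Pi$ is grey, and each assigned pair has one red and one blue element;
2. for every $A\in\mathcal A_x$ with $|A|>q$, the set $A\setminus T$ contains a red and a blue element.

On $\mathcal E_x$, for every short query $Q\ni x$, the set $Q\setminus\{x\}$ contains both colors or neither. For exposed queries this holds because $x$ is good and $\Pi$ is grey. All other short queries through $x$ contain both colors.

The two conditions concern disjoint sets of elements, so they are independent. The first has probability at least $K^{-(q+1)}$.

For the second, generate each light color in two steps. Give the element a uniform *sign*, red or blue. Independently make it *active* with probability $2/K$. Active elements take the color of their sign, and the others are grey.

If $|A|>q$, then $|A\setminus T|\ge|A|/2$. By Hoeffding's inequality, $A\setminus T$ has at least $|A|/8$ elements of each sign, except with probability $2e^{-|A|/16}$. The sum of these probabilities is at most
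$$4D\max_{a>q}(a+1)e^{-a/16}=o(1),$$
since $q\ge J^{1/4}$.

Fix signs for which all these counts hold. The event that $A\setminus T$ has an active element of a specified sign is increasing in the activity bits. Its probability is at least
$$1-e^{-|A|/(4K)}\ge e^{-4K/|A|},$$
where we used $-\ln(1-e^{-y})\le1/(e^y-1)\le1/y$.

Harris's inequality [17] states that the probability of an intersection of increasing events of independent bits is at least the product of their probabilities. Also $\sum_{|A|>q}1/|A|\le4D$. Hence the second condition has probability at least $\frac12e^{-32KD}$. Because $K\le\sqrt L$ and $q\le\sqrt J$,
$$\mathbb P(\mathcal E_x)\ge\tfrac12K^{-(q+1)}e^{-32KD}\ge n^{-1/2}.$$

The event $\mathcal E_x$ depends only on $x$ and the light elements that share a short query with $x$. This neighborhood has at most $L^5+1$ elements, and it meets the neighborhoods of at most $(L^5+1)^2$ light elements. We can therefore choose $\Omega(n/L^{10})$ good elements with disjoint neighborhoods. Their events are independent, so with probability $1-o(1)$ at least $n^{1/4}$ of them occur.

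### D. Success Probability

Call a coloring *ambiguous* if it has at least $n^{1/4}$ red elements such that changing any one of them to blue alters no answer. The preceding subsections show that the coloring is ambiguous with probability $1-o(1)$.

Fix $K$. Changing one element from red to blue preserves the probability of a coloring. So the probability of an ambiguous coloring is at most $n^{-1/4}$ times the probability of its vector of answers.

For each vector of answers, the algorithm outputs one partition, and at most six colorings induce that partition. Summing over the vectors of answers, the probability that the coloring is ambiguous and the output is correct is at most $6n^{-1/4}$. The success probability is therefore $o(1)$. ∎
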